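\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\HH}{\mathbb H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\begin{document}

\title{\textbf{Non Abelian Scalar Field Couplings in Supergravity\\ and Their Sharp Completeness Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the quaternionic K\"ahler metric of $n$ hypermultiplets coupled to supergravity through an invariant current--current potential, for any Lie algebra $\fg\subset\mathfrak{sp}(n)$. It is expressed through Nahm's equations and Weierstrass functions, and is in closed form for abelian $\fg$. For couplings of the sign that occurs in symmetric spaces we find the exact range of completeness. Under a mild condition on the weights, the metric is complete if and only if the longest weight has length at most $1/2$. Every non compact Wolf space other than quaternionic hyperbolic space lies exactly on this bound. In particular the K3 moduli space $SO(4,20)/SO(4)\times SO(20)$ is the end point of a path of complete quaternionic K\"ahler metrics that starts at $\HH H^{20}$ and keeps the isotropy group.
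\end{abstract}

\section{Introduction}

Apart from the dilaton, the scalars of the type IIA string on K3 take values in
\[
\boldsymbol Q_{4n}=\frac{SO(4,n)}{SO(4)\times SO(n)},\qquad n=20 .
\]
Saidi \cite{S} proposed to obtain their couplings from a harmonic superspace (HSS) potential that is quadratic in currents,
\begin{equation}
\mathcal L^{+4}=\tfrac12\,\lambda_{IJ}\,T^{++I}T^{++J}.\label{pot}
\end{equation}
He computed the rigid metric for commuting currents and left the non abelian case open. A rigid metric is hyperK\"ahler, hence Ricci flat, so it cannot be the symmetric metric of $\boldsymbol Q_{4n}$. To reach $\boldsymbol Q_{4n}$ one needs both the coupling to supergravity and the non abelian currents. We treat both, and we determine when the resulting metric is complete.

Let $V=\HH^n$, with complex structures $I_a$ and Euclidean product $x\cdot x'$. Let $\fg\subset\mathfrak{sp}(n)$ be a Lie algebra with a non degenerate invariant form $\langle\,,\rangle$, whose inverse is the coupling matrix up to a constant. Define $T_a(s)\in\fg$ by Nahm's equations,
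\begin{equation}
\dot T_1=-[T_2,T_3]\ \text{ and cyclically},\qquad \langle T_a(0),\xi\rangle=2\,I_a\xi x\cdot x .\label{nahm}
\end{equation}
Then $\langle T_a,T_b\rangle=u\,\delta_{ab}+p_{ab}$, where $p=p(x)$ is traceless and independent of $s$. Let $\wp=s^{-2}+O(s^2)$ and $\zeta=s^{-1}+O(s^3)$ be the Weierstrass functions with $\dot\wp^2=4\det(\wp+p)$ and $\dot\zeta=-\wp$. Put $A=(\wp+p)^{1/2}$ and
\begin{align}
\rho(t)&=\zeta(t)-|x|^2+\int_0^tu\,ds,\label{rho}\\
\theta_a&=2\,I_ax\cdot dx+\tfrac12\,\epsilon_{abc}\int_0^1\big[(A\,dA)_{bc}-\langle T_b,dT_c\rangle\big]ds .\label{theta}
\end{align}
Let $\cB$ be the set of $x$ for which $T$ exists on $[0,1]$, and $\wp+p>0$ and $\rho>0$ on $(0,1]$. By scaling, $\cB$ is a star shaped open set.

\begin{theorem}\label{T1}
With $\rho=\rho(1)$, the forms
\begin{equation}
\omega_1=\frac14\Big[d\Big(\frac{\theta_1}{\rho}\Big)+\frac{\theta_2\wedge\theta_3}{\rho^2}\Big]\quad\text{and cyclically}\label{omega}
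\end{equation}
are, near $x=0$, the fundamental forms of a quaternionic K\"ahler metric $g_Q=-\omega_1\omega_2^{-1}\omega_3$ with $\mathrm{Ric}=-4(n+2)g_Q$. It is the model with potential $\langle T^{++},T^{++}\rangle$ in the sense of Section \ref{s22}.
\end{theorem}

Suppose now that $\langle\,,\rangle$ is positive. This is the sign opposite to that of Taub--NUT. Put
\[
w=2\max_{|\xi|=1}\|\xi\|_{\rm op}=2\times(\text{length of the longest weight of }V).
\]
Replacing the form by $k^{-2}\langle\,,\rangle$ multiplies $w$ by $k$ and the potential by $k^2$. For the converse statement below we need a condition on the weights of $(V,I_1)$:
\begin{itemize}
\item[(H)] some longest weight $\varpi$ has multiplicity at least two, or is such that $2\varpi$ is not a root.
\end{itemize}
It always holds for abelian $\fg$. It excludes the defining representation of $\mathfrak{sp}(n)$, whose potential vanishes.

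\begin{theorem}\label{T2}
Let $\langle\,,\rangle$ be positive.
\begin{enumerate}
\item[(i)] If $w\le1$, then $g_Q$ is a complete Riemannian metric on all of $\cB$. For $w<1$ the domain $\cB$ is bounded, with smooth boundary.
\item[(ii)] If $w>1$ and {\rm(H)} holds, no complete quaternionic K\"ahler manifold contains an open set isometric to a neighbourhood of $x=0$.
\item[(iii)] Let $L/H{\cdot}Sp(1)\ne\HH H^n$ be a non compact Wolf space, $V$ its isotropy representation, and $\fg$ a non zero ideal of $\mathfrak h$. Then {\rm(H)} holds, and for $w=1$ the space $(\cB,g_Q)$ is isometric to this Wolf space.
\item[(iv)] If $0<w<1$ and {\rm(H)} holds, then $g_Q$ is not locally symmetric.
\end{enumerate}
\end{theorem}

The general HSS description of these sigma models is in \cite{BGIO,GIO}. Galperin and Ogievetsky \cite{GO} showed that Wolf spaces have quartic potentials of Casimir type. What (iii) adds is that they lie exactly at the end of the range of completeness. For one current and $n=1$ our metric is that of Pedersen \cite{P}, derived in HSS by Ivanov and Valent \cite{IV}, who raise the problem of higher dimensional toric analogues. Galicki \cite{G} extended Pedersen's metric to higher dimensions by quotients, and Hitchin \cite{H95} solved the $SU(2)$ invariant case in dimension four. Other complete families are the deformations of $\HH H^n$ of LeBrun and Biquard \cite{L,B} and the one loop deformed c-map spaces \cite{CDS}. We know of no earlier formula or completeness criterion for general $\fg$, and of no earlier path of complete quaternionic K\"ahler metrics from $\HH H^n$ to an arbitrary non compact Wolf space.

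The proof has three steps.

\noindent(\textbf a) \emph{Build the hyperK\"ahler cone.} We combine Kronheimer's Nahm data on an interval \cite{K} with $\mathfrak{su}(2)$ data having a pole, as in Dancer \cite{D}, and match their quadratic invariants. The cone is Swann's \cite{Sw}; for Nahm's equations as a flow of quaternionic moment maps see \cite{Sw2}. The passage from a rigid to a local metric is analogous to the correspondence of Haydys \cite{Ha} for a circle action.

\noindent(\textbf b) \emph{Increase $w$ from $0$ to $1$.} Two maximum principle estimates, of the type introduced by Pogorelov \cite{Po}, show that the cone cannot degenerate while $w<1$.

\noindent(\textbf c) \emph{Pass to $w=1$}, using the Cheng--Yau gradient estimate.

Section 2 collects the tools and Section 3 treats the $U(1)$ model. Section 4 proves Theorem \ref{T1}. Sections 5 and 6 prove (i) and (ii), and Section 7 proves (iii) and (iv). The two estimates are in Appendices A and B.

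\section{Basic tools}

\subsection{Conventions}

The quaternion units are $i_0=1,i_1,i_2,i_3$, and $I_a$ is multiplication by $i_a$. In $\mathfrak{su}(2)=\mathrm{Im}\,\HH$ the basis $e_a=i_a/2$ is orthonormal, with $[e_1,e_2]=e_3$. The current $T^{++}=T_2(0)+iT_3(0)$ is holomorphic for $I_1$. The quartic
\[
S=\langle T^{++},T^{++}\rangle=p_{22}-p_{33}+2ip_{23}
\]
determines $p$, because $p$ is $Sp(1)$ equivariant. For $n=1$, quaternionic K\"ahler means self dual Einstein.

\subsection{The potential of a model}\label{s22}

A \emph{model} is a germ at a point $o$ of a quaternionic K\"ahler metric with $\mathrm{Ric}=-4(n+2)g$, together with an isometric $Sp(1)$ action that fixes $o$ and acts on $T_o=V$ by scalars. The moment map of this action is a $3\times3$ matrix $M$, normalized by $M(o)=1$. Its first index refers to the quaternionic structure.

By invariance, the traceless part of $MM^{T}$ vanishes to third order at $o$. Its fourth order term is equivalent to a quartic on $(V,I_1)$, which we call the \emph{potential}. Up to a universal constant this is the HSS potential. Indeed, the HSS model of any quartic has this symmetry, and the quartic is a fixed multiple of $K^{++ij}K^{++}_{ij}$, where $K^{++}_{ij}$ are the Killing potentials \cite[eqs.\ (28), (30), (36)]{GO}.

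\begin{lemma}\label{uniq}
Two models with the same potential are isometric. In every model the singular values of $M$ are $1+|x|^2+O(|x|^3)$.
\end{lemma}

\begin{proof}
Write $T_o\otimes\mathbb C=\mathsf E\otimes\mathsf H$. The curvature is that of $\HH H^n$ plus a tensor $W\in S^4\mathsf E$, and $\nabla W\in S^5\mathsf E\otimes\mathsf H$ \cite{Sa}.

The derivative of $M$ is a fixed multiple of the contraction of the Killing fields with the fundamental forms. These fields vanish at $o$, their first derivatives at $o$ are prescribed, and their second derivatives are their contractions with the curvature. Hence the $3$-jet of $M$ is the same in all models, and its $4$-jet is a universal affine function of $W(o)$. By Schur's lemma the potential equals $c_nW(o)$. The proof of Theorem \ref{T1}, which does not use this lemma, gives models with non zero potential and with $M=(1+|x|^2)1+O(|x|^4)$. So $c_n\neq0$, and the second statement holds.

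Suppose that two models have the same $\nabla^jW(o)$ for $j<k$, where $k\geq1$. By the Ricci identity, the difference of their $k$-th derivatives is symmetric in the derivative slots. By the Bianchi identity it is then symmetric in all its $\mathsf E$ indices, so it lies in $S^{k+4}\mathsf E\otimes S^k\mathsf H$. It is $Sp(1)$ invariant, hence zero. Einstein metrics are analytic, so the germs are isometric.
\end{proof}

\subsection{The Nahm flow}

Let $F_1\ge F_2\ge F_3$ be the eigenvalues of $A$. They satisfy $\dot F_1=-F_2F_3$ and cyclically, and $A=s^{-1}+O(s)$. So for $R\in Sp(1)$ the triple $P_a=A_{ab}\,Re_bR^{-1}$ solves Nahm's equations in $\mathfrak{su}(2)$. Integrating the equation for $\wp$ gives the first equality in
\begin{equation}
t=\frac12\int_0^\infty\prod_a\big(z+F_a(t)^2\big)^{-1/2}dz=\frac1{4\pi}\int_{S^2}\frac{d\mathbf n}{|A(t)\mathbf n|}.\label{carlson}
\end{equation}
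The second is Carlson's formula for the elliptic integral $R_F$ \cite[\S19.23]{DLMF}.

On $\fk=\mathfrak{su}(2)\oplus\fg$ let $(\,,)$ be the difference of the two forms, positive on $\mathfrak{su}(2)$, and let $\langle\,,\rangle$ be their sum. The triple $\mu_a=P_a+T_a$ solves Nahm's equations in $\fk$, and
\begin{equation}
(\mu_a,\mu_b)=D\,\delta_{ab},\qquad D=\wp-u=-\dot\rho,\qquad
y:=-\tfrac12\dot D=F_1F_2F_3-\langle T_1,[T_2,T_3]\rangle .\label{D}
\end{equation}
When the form on $\fg$ is positive, we write $f_a^2=F_a^2-D$ for the eigenvalues of $\langle T_a,T_b\rangle$. The roots of $\fg$ are differences of weights, so
\begin{equation}
|\langle T_1,[T_2,T_3]\rangle|\le w\,f_1f_2f_3 .\label{root}
\end{equation}

\section{The $U(1)$ model}\label{sU1}

Let the form be positive and assume (H). If $x$ lies in the weight space of $\varpi$, then $T^{++}(x)$ lies in the root space of $\pm2\varpi$. By (H) we can choose $x\ne0$ with $T^{++}(x)=0$. Let $\xi$ be the unit vector of the Cartan subalgebra with $\xi x=-\frac w2I_1x$. Then $T_1=\ell\xi$ with $\ell=w|x|^2$, and $T_2=T_3=0$. Hence $T$ is constant and
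\begin{equation}
F_1=\ell\coth\ell s,\qquad F_2=F_3=\frac{\ell}{\sinh\ell s},\qquad \rho=\ell\coth\ell s-|x|^2 .\label{axial}
\end{equation}
For $n=1$ and $\fg=\mathfrak u(1)$ every $x$ has this form up to a rotation, and we obtain Pedersen's family. The function $\rho$ has a zero exactly when $w<1$. Theorem \ref{T2} says that this one direction decides completeness for every $\fg$.

\section{Quaternionic 2-forms}

Let $\cU$ be the set of $(x,R,t)\in V\times Sp(1)\times\mathbb R_+$ such that $T$ exists on $[0,t]$ and $\wp+p>0$ on $(0,t]$. We regard $\mu,\rho,D$ as functions on $\cU$ by evaluating at $s=t$. Put $\chi_1=(\mu_2,d\mu_3)=-(\mu_3,d\mu_2)$ and cyclically, where $d$ acts on $(x,R)$. Extend (\ref{theta}) to $\cU$ by
\begin{equation}
\theta_a=2\,I_ax\cdot dx+\mathrm{f.p.}\int_0^t\chi_a\,ds,\qquad\Omega_a=d\theta_a .\label{thetaU}
\end{equation}
The finite part discards the term $1/\varepsilon$ in $\int_\varepsilon^t$. If $R^{-1}dR=\vartheta_be_b$, the $\mathfrak{su}(2)$ part of $\chi_a$ is $\dot A_{ab}\vartheta_b+\frac12\epsilon_{abc}(A\,dA)_{bc}$. So (\ref{thetaU}) is the smooth form obtained from (\ref{theta}) by integrating up to $t$ and adding $A_{ab}(t)\vartheta_b$.

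\subsection{Symmetries}

There are three kinds of symmetry.

(\textbf1) The scaling field $E=x\cdot\partial_x-2t\partial_t$ multiplies $\mu$, $\rho$ and $\theta$ by $2$.

(\textbf2) The group $Sp(1)$ acts by $(x,R)\mapsto(kx,Rk^{-1})$ and rotates the triples $\mu_a$ and $\theta_a$. Its generator $Z_1$ satisfies $Z_1\mu_2=-2\mu_3$ and $Z_1\mu_3=2\mu_2$.

(\textbf3) Each $\xi\in\fk$ defines a field $\hat\xi$ that preserves $\theta_a$. Here $\fg$ acts on $x$, and $\mathfrak{su}(2)$ acts on $R$ from the left. We have $\hat\xi\mu_a=[\xi,\mu_a]$.

By Nahm's equations and (\ref{D}),
\[
\chi_a(x\cdot\partial_x)=0,\qquad \chi_a(Z_b)=2D\delta_{ab},\qquad \chi_a(\hat\xi)=(\xi,\dot\mu_a).
\]
Integrating,
\begin{equation}
\theta_a(E)=0,\qquad\theta_a(Z_b)=-2\rho\,\delta_{ab},\qquad\theta_a(\hat\xi)=m_a(\xi):=(\xi,\mu_a).\label{contr}
\end{equation}

\subsection{The hyperK\"ahler cone}

\begin{lemma}\label{cone}
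Where $\Omega_1$ is non degenerate, $\Omega_a=g(J_a\,\cdot,\cdot)$ for a pseudo-hyperK\"ahler structure $(g,J_a)$.
\end{lemma}

\begin{proof}
We first bound the rank of $\Omega_2+i\Omega_3$. Put $\alpha=i\mu_1$ and $\beta=\mu_2+i\mu_3$. Then
\[
\dot\beta=[\beta,\alpha],\qquad(\alpha,\beta)=(\beta,\beta)=0,\qquad\chi_2+i\chi_3=-(\beta,d\alpha).
\]
Solve $\dot\gamma=\gamma\alpha$ for $\gamma=(\gamma',\gamma'')\in SL_2(\mathbb C)\times G^{\mathbb C}$, with
\[
\gamma''(0)=1,\qquad \gamma'=s^{ie_1}\,\Gamma(s)\,R^{-1},\qquad\Gamma=1+O(s^2).
\]
The series $\Gamma$ exists because $\mathrm{ad}(ie_1)$ has eigenvalues $0,\pm1$, so there is no resonance at orders $\geq2$.

The element $\beta_0=\gamma\beta\gamma^{-1}$ is independent of $s$. Put $e_\pm=e_2\pm ie_3$ and let $s\to0$. We find $\beta_0=e_++be_-+T^{++}(x)$, and $(\beta_0,\beta_0)=0$ gives $4b=S(x)$.

Next, $(\beta,d\alpha)=\partial_s(\beta_0,d\gamma\,\gamma^{-1})$. As $s\to0$,
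\[
(\beta_0,d\gamma\,\gamma^{-1})=-s^{-1}\langle e_+,R^{-1}dR\rangle+O(s),
\]
which has finite part zero. At $s=t$ we may include $dt$ in $d\gamma$, since $(\alpha,\beta)=0$. Let $q=\gamma''(t)^{-1}x$, with $G^{\mathbb C}$ acting on $(V,I_1)$. The form $2(I_2x+iI_3x)\cdot dx$ is holomorphic and $G^{\mathbb C}$ invariant, and so is $S$. Therefore
\[
\theta_2+i\theta_3=2(I_2q+iI_3q)\cdot dq-\big\langle e_++\tfrac14S(q)e_-,\ d\gamma'\gamma'^{-1}\big\rangle .
\]
This is the pull back of a holomorphic form on $V\times SL_2(\mathbb C)$, which has complex dimension $2n+3$. So $\Omega_2+i\Omega_3$ has rank at most $2n+2$. By rotation, the same holds for $\Omega(z)=z_a\Omega_a$ whenever $z\cdot z=0$.

The Pfaffian of $\Omega(z)$ has degree $2n+2$ and vanishes to order $n+1$ on the null cone. It is therefore a multiple of $(z\cdot z)^{n+1}$, and the multiple is non zero if $\Omega_1$ is non degenerate. For real orthonormal $z',z''$, the kernel of $\Omega(z'+iz'')$ and its conjugate are then complementary. Hence $(\Omega(z'')^{-1}\Omega(z'))^2=-1$.

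Define $J_1,J_2$ by $\Omega_2=\Omega_3(J_1\cdot,\cdot)$ and $\Omega_1=-\Omega_3(J_2\cdot,\cdot)$. Every real unit combination of them has square $-1$, so they anticommute. With $J_3=J_1J_2$, the form $g=\Omega_3(\cdot,J_3\cdot)$ is symmetric and $\Omega_a=g(J_a\cdot,\cdot)$. The $\Omega_a$ are closed, so the structure is hyperK\"ahler by Hitchin's lemma \cite[Lemma 6.8]{H87}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Cartan's formula and (\ref{contr}) give $\iota_E\Omega_a=2\theta_a$, $\iota_{Z_1}\Omega_2=-2\theta_3$ and $\iota_{Z_1}\Omega_1=2d\rho$. Hence
\begin{equation}
Z_a=J_aE,\qquad \nabla\rho=-\tfrac12E,\qquad g(E,E)=-4\rho,\qquad\nabla^2\rho=-\tfrac12g ,\label{euler}
\end{equation}
where the last equation also uses $L_Eg=2g$.

Near $x=0$ we have $\theta_a=2I_ax\cdot dx+\vartheta_a/t+O(|x|^3)$. So $\Omega_1$ is non degenerate there, and $g$ has signature $(4n,4)$. Call a vector \emph{horizontal} if it is orthogonal to $E$ and the $Z_a$. The horizontal part of $g$ is
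\begin{equation}
h=g+\frac1\rho\Big(d\rho^2+\sum_a\theta_a^2\Big)\ \geq0 .\label{h}
\end{equation}
By Swann's theorem \cite{Sw}, $g_Q=h/4\rho$ is a quaternionic K\"ahler metric on the quotient by $\mathbb R_+\times Sp(1)$, with $\mathrm{Ric}=-4(n+2)g_Q$. The quotient is the slice $t=1$, $R=1$. The horizontal part of $\Omega_1$ is $\Omega_1+(\theta_2\wedge\theta_3-d\rho\wedge\theta_1)/\rho$, which gives (\ref{omega}).

The left action on $R$ descends to the scalar action on $x$, with moment map $M=A/\rho$. The traceless part of $MM^T$ is $p/\rho^2=p+O(|x|^6)$, so the potential is $S$.
\end{proof}

\emph{Abelian currents.} Here $T$ is constant, and the remaining integral can be done. At a point where $p$ is diagonal, with $F_1^2=\wp+p_{11}$,
\[
\theta_1=2I_1x\cdot dx-\tfrac12\big(\langle T_2,dT_3\rangle-\langle T_3,dT_2\rangle\big)+\frac{F_1(1)-\zeta(1)-\frac12p_{11}}{p_{22}-p_{33}}\,dp_{23},
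\]
and $\rho=\zeta(1)+u-|x|^2$.

\emph{The rigid limit.} Replace the form by $\varepsilon\langle\,,\rangle$ and $x$ by $\sqrt\varepsilon\,x$, and let $\varepsilon\to0$. Then $\rho\to1$ and the term in $A$ drops out of $\theta_a/\varepsilon$. So $g_Q/\varepsilon$ tends to a hyperK\"ahler metric. For abelian $\fg$ and a negative form, this is the Taub--NUT deformation of $\HH^n$ \cite{GRG}, that is, the rigid model of \cite{S}.

\section{The non abelian model}

From now on the form on $\fg$ is positive. We keep it fixed, and let $w$ vary by multiplying the bracket and the action of $\fg$ by the same factor. All formulas are then smooth in $w$, including at $w=0$.

\subsection{The flow and the Killing fields}

Work where $\Omega_1$ is non degenerate. From (\ref{contr}),
\begin{equation}
\nabla m_a(\xi)=-J_a\hat\xi,\quad g(\hat\xi,E)=0,\quad g(J_a\hat\xi,E)=-2m_a(\xi),\quad g(J_a\hat\xi,\hat\xi')=-(\xi,[\xi',\mu_a]).\label{kill}
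\end{equation}
Let $Y=\partial_t$. Then $\theta_a(Y)=0$ and $\iota_Y\Omega_1=(\mu_2,d\mu_3)$; here $d$ may include $dt$, since $(\mu_2,\dot\mu_3)=0$. Together with (\ref{kill}) and $dD=2(\mu_1,d\mu_1)$, this gives
\begin{equation}
J_aY=\hat\mu_a,\qquad\nabla D=2Y,\qquad h(Y,Y)=\frac{D^2}{\rho}-y,\qquad L_Y\Omega_1=(d\mu_2\wedge d\mu_3).\label{Y}
\end{equation}
Here $\hat\mu_a$ is the value of the field $\hat\xi$ for $\xi=\mu_a$.

Define two quadratic forms on $\fk$,
\[
\cG(\xi)=g(\hat\xi,\hat\xi),\qquad\cH(\xi)=h(\hat\xi,\hat\xi)=\cG(\xi)+|m(\xi)|^2/\rho .
\]
Let $\nu$ be the density of $\Omega_1^{2n+2}$ with respect to $d^{4n}x\,dR\,dt$. By (\ref{kill}) and (\ref{Y}), the $\Omega_1$-trace of $L_Y\Omega_1$ is, up to a constant, the trace of $\cG$ with respect to $(\,,)$. Hence
\begin{equation}
\big|\partial_t\log|\nu|\big|\le C\|\cG\| .\label{vol}
\end{equation}

Call $(x,R,t)$ \emph{good} if $\rho>0$ and $\Omega_1$ is non degenerate at $(x,R,s)$ for all $s\le t$. By scaling, small $s$ corresponds to small $x$. So $h\geq0$ at good points. There $(D/\rho^2)^{\displaystyle\cdot}=2h(Y,Y)/\rho^2\ge0$, and $D/\rho^2\to1$ as $s\to0$. With (\ref{root}), we obtain at good points
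\begin{equation}
D\geq\rho^2,\qquad f_a<F_a,\qquad y\geq(1-w)F_1F_2F_3 .\label{good}
\end{equation}

If $w\le1$, then $\kappa:=y\rho/D^2$ lies in $[0,1]$. We have $h(J_a\hat\xi,Y)=-(\dot m_a+Dm_a/\rho)$, so Bessel's inequality gives
\[
(1-\kappa)\rho\,\cH\geq|m+\rho\dot m/D|^2 .
\]
Multiplying by $1+\kappa$,
\begin{equation}
\cG(\xi)\ \geq\ \kappa\,\frac{|m(\xi)|^2}{\rho}-\frac{4\,|m(\xi)|\,|\dot m(\xi)|}{D}.\label{lower}
\end{equation}

\subsection{Laplacians along quaternionic lines}

Put $J_0=1$. For a tangent vector $X$ define
\[
\Delta_Xf=\sum_{j=0}^3\nabla^2f(J_jX,J_jX),\qquad d_Xf=\big(df(J_jX)\big)_j\in\mathbb R^4 .
\]
Define $v(X)\in\fk$ by $(\xi,v(X))=g(\hat\xi,X)$, so that $d\mu_a(X)=v(J_aX)$. In the Euclidean space $\fk\otimes\HH$ put
\[
\bv(X)=\sum_jv(J_jX)\,i_j,\qquad\mu=\sum_a\mu_ai_a,\qquad\sigma=|\mu| .
\]
Then $\bv(J_jX)=\bv(X)\bar i_j$ and $\bv(E)=2\mu$. Let $\bv^\perp$ be the component of $\bv$ orthogonal to $\mu\HH$. Finally put $\psi=t\sigma$, $\ba=d_X\log\sigma$ and $\bb=d_X\log t$.

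\begin{lemma}\label{lap}
For every $X$ we have $\Delta_Xt=0$, and $\Delta_X|m(\xi)|^{-1}=0$ wherever $m(\xi)\ne0$. Moreover
\begin{equation}
\Delta_X\log\psi=\frac{3|\bv^\perp|^2}{\sigma^2}+(\ba+\bb)\cdot(\ba-\bb),\qquad\Delta_XD=2\sum_j\big(v(J_jX),v(J_jX)\big).\label{psi}
\end{equation}
If $X=\hat\xi$ and $N=\cG(\xi)$, then
\begin{equation}
\Delta_XN=2g(\nabla N,\nabla N),\qquad|YN|\le C|\bv(X)|^2 .\label{N}
\end{equation}
\end{lemma}

\begin{proof}
The endomorphism $\nabla\hat\xi$ commutes with the $J_a$, and $\sum_jJ_j^{-1}J_aJ_j=0$. Hence $\Delta_X\mu_a=0$. The three vectors $d_Xm_a(\xi)$ are orthogonal and have equal length. So any harmonic function of $m(\xi)\in\mathbb R^3$ is killed by $\Delta_X$. This applies to $|m(\xi)|^{-1}$, and by (\ref{carlson}) to $t$, which is the average of $|m(\xi)|^{-1}$ over unit $\xi\in\mathfrak{su}(2)$.

It also follows that $\Delta_X\sigma^2=6|\bv|^2$, and that $\Delta_XD$ is as stated. Since $d\sigma(J_jX)=\langle\mu i_j,\bv\rangle/\sigma$, we have $|\bv|^2=|\bv^\perp|^2+\sigma^2|\ba|^2$. This gives (\ref{psi}).

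For a Killing field $X$ we have $\nabla N=-2\nabla_XX$ and
\[
\nabla^2N(Z,Z)=2g(\nabla_ZX,\nabla_ZX)-2\,\mathrm{Rm}(Z,X,X,Z).
\]
Sum over $Z=J_jX$. We have $\nabla_{J_jX}X=J_j\nabla_XX$, and the three holomorphic sectional curvatures of a hyperK\"ahler metric add up to zero. This gives the first formula in (\ref{N}).

Finally $[Y,X]=0$. Differentiating $g(X,X)=\Omega_1(X,J_1X)$ and $\Omega_2=\Omega_3(J_1\cdot,\cdot)$ along $Y$ gives
\[
YN=\dot\Omega_1(X,J_1X)+\dot\Omega_2(X,J_2X)-\dot\Omega_3(J_1X,J_2X),\qquad\dot\Omega_a=L_Y\Omega_a .
\]
By (\ref{Y}) this is a quadratic form in $\bv(X)$ with constant coefficients.
\end{proof}

\section{Completeness of the metric}

\subsection{Regular couplings}

Call $w<1$ \emph{regular} if, for every $x\ne0$, the following hold:
\begin{itemize}
\item $\rho$ has a first zero $t=\tau(x)$ inside $\cU$;
\item $D>0$ at this zero;
\item $\Omega_1$ is non degenerate for $0<t\le\tau(x)$.
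\end{itemize}
Then $\tau$ is smooth and homogeneous of degree $-2$, and $\cB=\{\tau>1\}\cup\{0\}$ is bounded with smooth boundary. The value $w=0$ is regular, with $\tau=|x|^{-2}$; it gives $\HH H^n$. Regularity is an open condition, by the implicit function theorem and compactness of the unit sphere.

\begin{lemma}\label{CY}
If $w$ is regular, then $g_Q$ is complete on $\cB$, and
\begin{equation}
\rho\,\cH(\xi)\le C_n\,\sigma^2|\xi|^2,\label{cy}
\end{equation}
where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
The function $-\log(t\rho)$ is proper on $\cB$. By (\ref{euler}) and (\ref{h}), the square of its $g_Q$-gradient is $4+4\rho\,g(\nabla\log t,\nabla\log t)$. This is continuous on $\overline\cB$, hence bounded. So $g_Q$ is complete.

The $\mu_a$ span a maximal positive subspace for $(\,,)$. So if $(\xi,\xi)>0$, then $m(\xi)$ never vanishes, and $\varphi=\rho/|m(\xi)|$ is a positive function on $\cB$. For horizontal $X$, Lemma \ref{lap} and (\ref{euler}) give $\Delta_X\varphi=-2g(X,X)\varphi/\rho$. Summing over $n$ orthogonal lines, $\Delta_{g_Q}\varphi=-8n\varphi$.

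On a complete manifold with Ricci curvature bounded below, a positive solution of $\Delta\varphi=-\lambda\varphi$ with $\lambda\geq0$ has $|\nabla\log\varphi|$ bounded in terms of $\lambda$, the dimension and the Ricci bound \cite{CY}, \cite[Theorem 6.1]{Li}. Here $|\nabla\log\varphi|^2=4\rho\cH(\xi)/|m(\xi)|^2$. This proves (\ref{cy}) when $(\xi,\xi)>0$. For general $\xi$, write $\xi=(\xi+3|\xi|e_1)-3|\xi|e_1$ and use $\cH\geq0$.
\end{proof}

Fix $w_1<1$. In the rest of this subsection and in the appendices, $w\le w_1$ is regular. The constants $c,C>0$ may depend on $w_1$, but not on $w$.

\begin{lemma}\label{bounded}
$\tau(x)\le C$ for $|x|=1$.
\end{lemma}

\begin{proof}
Otherwise take a sequence with $\tau\to\infty$ along which $x$ and $w$ converge. The $F_a$ decrease in $s$ and $f_a<F_a$. So the limiting solution exists for all $s>0$ and satisfies $0\le f_a\le F_a$ and $\rho\geq0$.

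Since $\dot F_3\le-(F_2^2-F_3^2)$ and $F_2^2-F_3^2$ is constant, we must have $F_2=F_3$. Thus $F_1=\ell\coth\ell s$ and $F_2=\ell/\sinh\ell s$ for some $\ell\geq0$, both being $1/s$ when $\ell=0$. Also $f_2=f_3$. By (\ref{root}),
\[
(f_2^2)^{\displaystyle\cdot}\geq-2wF_1f_2^2,\qquad\text{while}\qquad(F_2^2)^{\displaystyle\cdot}=-2F_1F_2^2 .
\]
So $f_2/F_2^{\,w}$ is non decreasing. It is at most $F_2^{1-w}$, which tends to zero. Hence $f_2=0$.

After a rotation, $T_2=T_3=0$ and $T_1$ is constant of length $\ell$. Then $\ell^2=2I_1T_1x\cdot x\le w\ell$, so $\ell<1$. But $\rho=F_1-1$ tends to $\ell-1<0$, a contradiction.
\end{proof}

By scaling we may normalize any point with $t\le\tau$ to $t=1$. Lemma \ref{bounded} then bounds $x$ and $p$. With (\ref{carlson}) and (\ref{good}) we get
\begin{equation}
F_3\le1\le F_1\le C,\qquad F_2\geq c,\qquad 1\le\psi\le C,\qquad|\dot\mu|\le C,\qquad y\geq c\sqrt D .\label{bounds}
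\end{equation}
The first integral in (\ref{carlson}) gives $|\partial t/\partial F_a|\le 1/F_a$ for $a=1,2$, and $|\partial t/\partial F_3|\le1/(F_1F_2)$. So $t$, regarded as a function of $\mu$, has bounded gradient. In particular
\begin{equation}
|\ba|+|\bb|\le C|\bv(X)| .\label{ab}
\end{equation}

\begin{proposition}\label{est}
For $t<\tau(x)$ we have $t^2D\geq c$ and $t\|\cG\|\le C(t\rho)^{-1/2}$.
\end{proposition}

The first bound is proved in Appendix A and the second in Appendix B.

\subsection{The case $w<1$}

Let regular values $w_k\le w_1$ converge to $w$, and let $|x|=1$. There is an $\varepsilon>0$, independent of $k$, such that all points with $t\le\varepsilon$ are good, with $|\nu|\geq c$ at $t=\varepsilon$. Pass to a subsequence with $\tau_k(x)\to\tau$.

The data are uniformly bounded on $[\varepsilon,\tau_k]$, and $D\geq c$ there. So the limiting solution exists on $(0,\tau]$, with $\wp+p\geq D\geq c$ and $\rho(\tau)=0$. Moreover $\rho\geq c(\tau_k-t)$, so $\|\cG\|\le C(\tau_k-t)^{-1/2}$. This bound is integrable, and (\ref{vol}) gives $|\nu|\geq c$ on $[\varepsilon,\tau_k]$. The same holds in the limit, so $w$ is regular.

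The regular values are thus open and closed in $[0,1)$, and contain $0$. Every $w<1$ is regular, and Lemma \ref{CY} proves (i) for these values.

\subsection{The case $w=1$}

A point of $\cB$ for $w=1$ lies in $\cB$ for all nearby $w<1$. By (\ref{cy}), $\|\cG\|\le C\sigma^2/\rho$ uniformly in $w$. By (\ref{vol}), $\nu$ does not vanish in the limit. So all points of $\cB$ are good, and (\ref{good}) and (\ref{cy}) hold for $w=1$.

By (\ref{kill}) and (\ref{cy}), the function $\log(\sigma/\rho)$ has bounded $g_Q$-gradient. It remains to show that it is proper.

Suppose $\sigma\le\Lambda\rho$ at $t=1$. Then $\rho\le F_3\le1\le F_1\le\Lambda\rho$. So $p$ is bounded and $\rho\geq\Lambda^{-1}$. Since $y\geq0$, we have $D(s)\geq D(1)\geq\Lambda^{-2}$ for $s\le1$.

By (\ref{root}), $\dot u\geq-2u^{3/2}$. Also $\wp\le s^{-2}+Cs^2$ for small $s$. Therefore
\[
\Lambda^{-2}\le D(s)\le s^{-2}+Cs^2-\big(s+u(0)^{-1/2}\big)^{-2}.
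\]
Choosing $s$ with $Cs^2<\frac12\Lambda^{-2}$ bounds $u(0)$. So $T$ is bounded near $s=0$ by (\ref{nahm}), and on the rest of $[0,1]$ by $f_a<F_a$. Now (\ref{rho}) bounds $|x|$.

These bounds, together with $D\geq\Lambda^{-2}$ and $\rho\geq\Lambda^{-1}$, pass to limits. So $\{\sigma\le\Lambda\rho\}$ is a compact subset of $\cB$. This completes the proof of (i).

\subsection{The case $w>1$}

Take $x$ and $\xi$ as in Section \ref{sU1}, and $R=1$. By (\ref{axial}), the line $t\mapsto(x,1,t)$ stays in $\cU$ and $\rho>\ell-|x|^2>0$ on it. Comparing the actions on $x$ and on $P$, we find along this line
\[
Z_1=-\tfrac2w\big(\hat\xi+w\hat e_1\big),\qquad\hat\mu_1=\ell\hat\xi+F_1\hat e_1 .
\]
Since $w>1$, there is a time at which $F_1=w\ell$. If $\Omega_1$ were non degenerate there, (\ref{euler}) and (\ref{Y}) would make $Y$ proportional to $E$. This is false, because $x\ne0$.

So there is a first time $t_1$ at which $\nu=0$. By (\ref{vol}), $\cG$ is unbounded as $t\uparrow t_1$. Hence some Killing field of $g_Q$ has unbounded length along the curve $t\mapsto\sqrt t\,x$, $t<t_1$. This curve has finite length, by the formula for $h(Y,Y)$ in (\ref{Y}).

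Suppose a neighbourhood of $0$ embeds isometrically in a complete quaternionic K\"ahler manifold. Both metrics are analytic, so the embedding continues along the curve \cite[Chapter VI]{KN}. The image has finite length, so the curvature is bounded along it. A Killing field and its derivative satisfy a linear differential equation along the curve whose coefficients are given by the curvature. They therefore stay bounded, a contradiction. This proves (ii).

\section{Conclusion and discussion}

\emph{Proof of (iii).} A non compact Wolf space \cite{W} is a model at its base point. Its $Sp(1)$ belongs to the highest root $\alpha_0$ of $\mathfrak l^{\mathbb C}$. The space $(V,I_1)$ is the degree one part of the grading defined by $\alpha_0$.

The group $H^{\mathbb C}\times\mathbb C^*$ has an open orbit on this part \cite{V}. The ratio of two $H$ invariant quartics is constant on that orbit, so any two are proportional. Hence it suffices to compare the potential of the Wolf space with $S$ on one quaternionic line where $S\not\equiv0$.

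Since $\mathfrak l\ne\mathfrak{sp}(n,1)$, there is a long root $\alpha$ of degree one. It gives an extremal weight $\varpi=\alpha-\alpha_0/2$ of $\mathfrak h$, whose restriction is a longest weight of $\fg$. In the Killing metric $|2\varpi|^2=3|\alpha_0|^2$, so $2\varpi$ is not a root of $\mathfrak h$. Thus $T^{++}$ vanishes on this weight vector, which is therefore a vector as in Section \ref{sU1}.

The restriction of $\varpi$ also satisfies (H). If twice this restriction were a root of $\fg$ and its weight space were a line, the corresponding current $T^{++}$ would be non zero on that line. By (\ref{axial}), $p$ has the eigenvalues of the traceless part of $\mathrm{diag}(w^2|x|^4,0,0)$ on this vector.

The roots $\alpha_0$ and $\alpha$ generate a subalgebra $\mathfrak{su}(2,1)$. Let $X=E_{13}+E_{31}$ in this subalgebra; it lies in the same quaternionic line. The moment map at $\exp(rX)\,o$ is the $\mathfrak{su}(2)$ block of $\mathrm{Ad}\exp(rX)$. Its singular values are
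\[
1+\tfrac12\sinh^2r,\qquad\cosh r,\qquad\cosh r .
\]
By Lemma \ref{uniq}, $|x|^2=r^2/2$ to leading order. The square of the first value exceeds that of the others by $\frac14\sinh^4r=|x|^4+O(|x|^6)$. So the two potentials agree exactly when $w=1$.

By Lemma \ref{uniq} the two germs are then isometric. Both spaces are complete, analytic and simply connected, so they are isometric. \qed

\medskip
\emph{Proof of (iv).} Suppose $g_Q$ is locally symmetric. It is complete and $\cB$ is simply connected, so it is a non compact Wolf space. It is not $\HH H^n$, because $S\ne0$ by Section \ref{sU1}. By (i), the model with potential $w^{-2}S$ is complete. This potential is the Wolf potential multiplied by $w^{-2}>1$, which contradicts (ii), (iii) and Lemma \ref{uniq}. \qed

\medskip
For the K3 moduli space take $V=\HH\otimes\mathbb R^{20}$, $\fg=\mathfrak{so}(20)$ and $\langle\xi,\xi'\rangle=-2\,\mathrm{tr}(\xi\xi')$. Then $w=1$, and (\ref{omega}) gives the symmetric metric of $\boldsymbol Q_{80}$. These currents are built from the step operators of $U(20)$, so the potential belongs to the non abelian family that was set aside in \cite{S}. Multiplying it by $w^2$ gives the following picture.
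\[
\begin{array}{|c|l|}\hline
w=0&\HH H^{20}\\
0<w<1&\text{complete, }SO(4)\times SO(20)\text{ invariant, not locally symmetric}\\
w=1&SO(4,20)/SO(4)\times SO(20)\\
w>1&\text{no complete extension}\\\hline
\end{array}
\]
The intermediate metrics are target spaces for theories with eight supercharges. The same picture holds for the other Wolf spaces, including the exceptional ones. For all other representations, the value $w=1$ still gives a complete metric.

For the abelian potential (\ref{pot}), normalize $\lambda_{IJ}$ to be the inverse of the positive form, and let $q^I_A$ be the charges of the $A$-th hypermultiplet. The model is complete if and only if
\[
\lambda_{IJ}\,q^I_Aq^J_A\le\tfrac14\qquad\text{for every }A .
\]
For negative or indefinite forms, Theorem \ref{T1} gives the local metric, but we make no claim about completeness.

\appendix

\section{The lower bound for $D$}

The function
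\[
\Phi=\psi^K(t\rho)^{1/4}(t^2D)^{-1}
\]
is invariant under $\mathbb R_+\times Sp(1)$ and vanishes on $\partial\cB$. It therefore has an interior maximum. We work at that point, with $t=1$ and $p$ diagonal. The large constant $K$ is fixed below, and $c,C$ do not depend on it.

\emph{Step 1: the second order condition.} Let $X$ be horizontal with $g(X,X)=\rho$. By (\ref{cy}) and (\ref{ab}), $\bv(X)$, $\ba$ and $\bb$ are bounded. Also $d_X\rho=0$ and $\Delta_X\log\rho=-2$. By (\ref{Y}),
\[
\sum_jg(Y,J_jX)^2\le\rho\,h(Y,Y)\le D^2 ,
\]
so $|d_X\log D|\le2$. The condition $d_X\Phi=0$ now shows that $K(\ba+\bb)$ is bounded.

The $\mu_a$ span a maximal positive subspace, so
\[
\big(v(Z),v(Z)\big)\le\frac1D\sum_a\big(\mu_a,v(Z)\big)^2=\frac1D\sum_ag(J_aY,Z)^2 .
\]
By (\ref{psi}) this gives $\Delta_XD\le6D$. Since $\Delta_X\log t=-|\bb|^2$, we obtain
\[
0\geq\Delta_X\log\Phi\geq 3K|\bv^\perp|^2/\sigma^2-C .
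\]
Rescaling $X$,
\begin{equation}
\rho\,|\bv^\perp(X)|^2\le\frac CK\,g(X,X)\qquad\text{for all horizontal }X.\label{A1}
\end{equation}

\emph{Step 2: a test vector.} For $a=1,2$ put $\xi_a=P_a/F_a^2$. These are bounded, and $m_b(\xi_a)=\delta_{ab}$. By (\ref{kill}), the vector $X_0=J_1\hat\xi_1-J_2\hat\xi_2$ is horizontal.

For every $Z$, the number $g(X_0,Z)$ is a bounded linear function of $\bv(Z)$. This function vanishes on $\mu\HH$, which is the image of the vertical vectors. So $g(X_0,X_0)\le C|\bv^\perp(X_0)|$, and (\ref{A1}) gives
\[
\rho\,g(X_0,X_0)\le C/K .
\]
Fix $K$ so that the right side is at most $1/16$.

\emph{Step 3: the first order condition.} The equation $Y\Phi=0$ gives
\[
\frac D{4\rho}\le\frac{2y}D+CK .
\]
By (\ref{bounds}), $y/D\geq cD^{-1/2}$. So if $D$ is small enough, then $D/4\rho\le4y/D$, that is, $\kappa\geq1/16$.

Since $\kappa\le1$, we also have $\rho/D\le D/y\le C\sqrt D$, and $\rho\le\sqrt D$ by (\ref{good}). The cross term in $g(X_0,X_0)$ is bounded, by (\ref{kill}). Applying (\ref{lower}) to $\xi_1$ and $\xi_2$,
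\[
\rho\,g(X_0,X_0)\geq2\kappa-C\sqrt D\geq\tfrac18-C\sqrt D .
\]
For small $D$ this contradicts Step 2. Hence $D\geq c$ at the maximum, and $\Phi\le C$ everywhere. Thus
\begin{equation}
t^2D\geq c\,(t\rho)^{1/4}.\label{A2}
\end{equation}

\emph{Step 4.} Take any point with $t=1\le\tau(x)$, and suppose that $D_1=D(1)\le\frac12$. Put $s=1-D_1$. Since $D$ decreases and $|\dot D|\le C$ on $[\frac12,1]$, we have $\rho(s)\geq D_1^2$ and $D(s)\le CD_1$. Then (\ref{A2}) at time $s$ gives $CD_1\geq cD_1^{1/2}$. So $D_1\geq c$. \qed

\section{The bound for the Killing fields}

By (\ref{lower}) and Appendix A, $\cG(\xi)\geq-C|\xi|^2$ at $t=1$. It remains to prove the upper bound. Maximize
\[
\Phi=\psi^K\,t\,\cG(\xi)\,(t\rho)^{1/2}
\]
over the points of $\overline\cB$ and unit $\xi\in\fk$. We may assume that the maximum is positive, hence interior. We work at that point with $t=1$, and put $X=\hat\xi$ and $N=\cG(\xi)$. It suffices to bound $N$ there, so assume $N\geq1$. Again $c,C$ do not depend on $K$.

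\emph{Step 1: the size of $\bv$.} The vector $\xi$ is an eigenvector of $\cG$ for its top eigenvalue $N$. With (\ref{kill}) this gives $\bv(X)=N\xi'+O(1)$, where $\xi'\in\fk$ is a unit vector. When $p$ is diagonal the $\mu_a$ are orthogonal. So the projection of $\xi'$ onto $\mu\HH$ has squared length at most $\max_a|\mu_a|^2/\sigma^2\le1-F_2^2/\sigma^2$. Hence
\begin{equation}
|\bv^\perp|^2\geq cN^2-C,\qquad|\ba|+|\bb|\le CN .\label{B1}
\end{equation}

\emph{Step 2: the term $\log N$.} Write
\[
\log\Phi=\phi+\log N+\tfrac12\log\rho,\qquad\phi=K\log\psi+\tfrac32\log t,\qquad U=|d_X\phi|^2 .
\]
The function $\phi$ depends only on $\mu$. So $\nabla\phi=-\sum_aJ_a\hat\phi_a$, with $\phi_a\in\fk$ and $|\phi_a|\le CK$. By (\ref{kill}) and the lower bound on $\cG$,
\[
U=N^2\sum_a\langle\phi_a,\xi\rangle^2+O(K^2N),\qquad g(\nabla\phi,\nabla\phi)\geq N\sum_a\langle\phi_a,\xi\rangle^2-CK^2 .
\]
Thus $Ng(\nabla\phi,\nabla\phi)\geq U-CK^2N$.

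At the maximum, $\nabla\log N=-\nabla\phi-\frac12\nabla\log\rho$. Using $E\phi=-3$, (\ref{euler}) and $|d_X\rho|=|m(\xi)|\le C$, we find
\[
g(\nabla\log N,\nabla\log N)=g(\nabla\phi,\nabla\phi)+\frac5{4\rho},\qquad|d_X\log N|^2\le\frac32U+\frac C{\rho^2}.
\]
By (\ref{N}), $\Delta_X\log N=2Ng(\nabla\log N,\nabla\log N)-|d_X\log N|^2$. Also $\frac12\Delta_X\log\rho\geq-N/\rho-C/\rho^2$. The terms in $N/\rho$ add up to $\frac32N/\rho\ge0$. Hence
\begin{equation}
\Delta_X\big(\log N+\tfrac12\log\rho\big)\geq\tfrac12U-CK^2N-C\rho^{-2}.\label{B2}
\end{equation}

\emph{Step 3: the term $\phi$.} We have $K(\ba+\bb)=d_X\phi-\frac32\bb$. So (\ref{psi}) and (\ref{B1}) give
\begin{equation}
\Delta_X\phi\geq cKN^2-CK-CN\sqrt U-CN^2\geq(cK-C)N^2-CK-\tfrac12U .\label{B3}
\end{equation}

\emph{Step 4: conclusion.} The equation $Y\Phi=0$ and (\ref{N}) give $D/2\rho\le C(N+K)$. Since $D\geq c$, it follows that $\rho^{-1}\le C(N+K)$. Adding (\ref{B2}) and (\ref{B3}),
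\[
0\geq\Delta_X\log\Phi\geq(cK-C)N^2-CK^2N .
\]
Fix $K$ with $cK-C\geq1$. Then $N$ is bounded at the maximum. So $\Phi\le C$ everywhere, and $t\,\cG(\xi)\le C(t\rho)^{-1/2}$ for unit $\xi$. \qed

\end{document}
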